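\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\bG}{\mathbf G}
\newcommand{\tW}{\widetilde W}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\CC}{\mathcal C}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Fr}{\mathsf F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\linf}{\ell^\infty}
\newcommand{\JW}{{}^JW}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
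\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Closed ADLVs for regular cocharacters]{The dimension of closed affine Deligne--Lusztig varieties for regular cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of $X^{\bG}(\mu,b)_J$ for every connected reductive group, every parahoric level and every neutrally acceptable $b$, assuming only that $\mu$ is regular.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive group over a non-archimedean local field $F$, and let $\s$ be the Frobenius of the completed maximal unramified extension $\breve F/F$. Take a conjugacy class of cocharacters $\{\mu\}$, an element $b\in\bG(\breve F)$, and a $\s$-stable standard parahoric subgroup $\breve{\mathcal J}$ of type $J$. To these Rapoport \cite{Rap05} attached the closed affine Deligne--Lusztig variety
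\[
X(\mu,b)_J=\{g\breve{\mathcal J}\in \bG(\breve F)/\breve{\mathcal J}:\ g^{-1}b\s(g)\in \breve{\mathcal J}\Adm(\mu)\breve{\mathcal J}\}.
\]
It is a (perfect) scheme locally of finite type, and it models the Newton strata of Shimura varieties and of moduli spaces of shtukas. It is nonempty exactly when $[b]\in B(\bG,\mu)$ \cite{He16a}.

At hyperspecial level the dimension is $\la\rho,\mu-\nu(b)\ra-\frac12\df(b)$, by \cite{GHKR06,Vi06,Ham15,Zhu17}. At other levels a further term appears. He and Yu \cite{HY21} found it at Iwahori level for quasi-split groups, when $\mu$ is superregular and $\mu^\diamond-\nu(b)\ge2\rho^\vee$. Sadhukhan \cite{Sad23} showed that regular $\mu$ suffices there.

The work closest to ours is \cite{Sad24}, which treats split groups at every level. It proves formula \eqref{eq:closed} below when $\mu$ is $(2\ell(w_0)+2)$-regular and $\mu-\nu(b)\ge 2\rho^\vee+\wt(w_0,1)$. It needs only $4$-regularity if $J$ misses a special vertex, and only $2$-regularity and $\mu-\nu(b)\ge\wt(w_0,1)$ at Iwahori level. For groups that are not quasi-split, the maximal $b$ is treated at Iwahori level in \cite{Sad22}. Single varieties $X_w(b)$ are described in \cite{Sch23} when $w$ is very regular compared with its distance from $\nu(b)$.

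In this paper we drop the hypotheses on $\bG$ and on $b$, and we ask only that $\mu$ be regular. The extra term is then no longer constant. It is the value of a step function $E_J$, which is defined in terms of the finite Weyl group $W$ and does not depend on $\mu$. For quasi-split $\bG$ it is
\[
E_J(\xi)=\max\Big\{\tfrac12\big(e(p)-d(x,u)\big):\ \big(\wt(x,u)+\wt(p)\big)^\diamond\le \xi\Big\}.
\]
Here $x\in\JW$, $u\in W$, and $d$ and $\wt(\cdot,\cdot)$ are the distance and weight in the quantum Bruhat graph. The symbol $p$ runs over the chains from $u$ to $\s(x)$ whose steps are reflections that increase in a reflection order, and $e(p)$ is the number of steps. See Definition \ref{def:loop} for details and for general $\bG$.

\begin{theorem}\label{main}
Let $\bG$ and $J$ be arbitrary, let $\mu$ be regular, and let $[b]\in B(\bG,\mu)$.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{eq:main}
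\dim X(\mu,b)_J=\la\rho,\mu-\nu(b)\ra-\tfrac12\df(b)+E_J\big(\mu^\diamond-\nu(b)\big).
\end{equation}
\item Suppose that $\mu^\diamond-\nu(b)\ge\rho^\vee$, which always holds if $b$ is basic. Then the last term is the maximum of $E_J$. If moreover $\bG$ is quasi-split, then
\begin{equation}\label{eq:closed}
\begin{split}
\dim X(\mu,b)_J={}&\la\rho,\mu-\nu(b)\ra-\tfrac12\df(b)\\
&+\tfrac12\big[\{\ell(w_0)-\ell^\s_R(w_0)\}-\{\ell(w_J)-\ell^\s_R(\overline w_J)\}\big].
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

Here $\ell_R^\s(w)=\dim\ker(w\s+1)$ on the apartment. For split $\bG$ and an involution $w$, this is the reflection length $\ell_R(w)$. The bound $\rho^\vee$ in (ii) is sharp already for $\mathrm{PGL}_3$.

Formula \eqref{eq:main} can fail for singular $\mu$, and we do not determine the dimension in that case. We do prove the following. Let $\mu_+$ be the coweight with $\la\alpha,\mu_+\ra=\max(1,\la\alpha,\mu\ra)$ for all simple roots $\alpha$.

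\begin{theorem}\label{general}
Let $\bG$, $J$ and $\mu$ be arbitrary. For $[b]\in B(\bG,\mu)$ put
\[
\ex(b)=\dim X(\mu,b)_J-\la\rho,\mu-\nu(b)\ra+\tfrac12\df(b).
\]
Then $\ex(b)\le E_J(\mu_+^\diamond-\nu(b))$. Moreover $\ex(b)\ge\ex(b')$ whenever $[b]\le[b']$ in $B(\bG,\mu)$.
\end{theorem}

\subsection{Strategy}
The proofs in \cite{HY21,Sad24} look for one $X_w(b)$ that attains its virtual dimension, and this is what forces a gap between $\mu$ and $\nu(b)$. We compare $X(\mu,b)_J$ with intersections of opposite semi-infinite orbits instead. By work of Schremmer \cite{Sch23}, the dimensions of these intersections are governed by the chains $p$.

For the upper bound we pass to the centralizer of $\nu(b)$, following \cite{GHKR06}, and embed the resulting fibers in such an intersection. For the lower bound we take an optimal chain of smallest weight and show that a generic point of its stratum is $\mu$-admissible. This step is an Iwahori analogue of testing a Mirkovi\'c--Vilonen cycle by its polytope \cite{Kam10}, and it is the only step that needs regularity. It settles the case where $b$ is a certain translation. We reach all smaller $b$ by purity of the Newton stratification, in the spirit of \cite{MV20,HNY24}. Finally we compute the maximum of $E_J$, without the case-by-case analysis of \cite{Sad24}.

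\section{Preliminaries}

\subsection{Group-theoretic notation}
Fix a $\s$-stable apartment of the reduced building over $\breve F$ and a $\s$-stable alcove $\mathfrak a$ in it. Fix a special vertex of $\mathfrak a$, chosen to be $\s$-fixed if $\bG$ is quasi-split. With this origin the apartment is a vector space $V$, and the affine Weyl group is $\mathbb Z\Phi^\vee\rtimes W$ for a reduced root system $\Phi$. The positive roots are those that are positive on $\mathfrak a$. The symbols $\Delta,\rho,\rho^\vee,w_0$ have their usual meaning.

Let $X\subset V$ be the coweight lattice and put $\tW=X\rtimes W$, where $t^\lambda$ translates by $\lambda$. We identify elements of the Iwahori--Weyl group with their images in $\tW$, and write $\overline w\in W$ for the linear part of $w$. We write $\lambda\le\lambda'$ if $\lambda'-\lambda$ is a non-negative combination of simple coroots. Thus dominant elements of $V$ are $\ge0$. The symbol $\one_P$ is $1$ if $P$ holds and $0$ otherwise.

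The Frobenius acts on $V$ as $\tau\s_0$, where $\tau\in\tW$ has length zero and $\s_0$ is linear and preserves $\Delta$. If $\bG$ is quasi-split then $\tau=1$. Let $\lambda^\diamond$ be the average of the $\s_0$-orbit of $\lambda$. For $x\in W$ put $x^\s=\overline\tau\,\s_0(x)$.

The type $J$ is a $\s$-stable set of simple affine reflections generating a finite group $\tW_J$, with longest element $w_J$. Let $\overline\alpha_s\in\Phi$ be the linear part of the simple affine root of $s$, and put
\[
\JW=\{x\in W: x^{-1}\overline\alpha_s>0\text{ for all }s\in J\}.
\]

\subsection{The $\s$-conjugacy classes}
We write $\mu\in X$ for the dominant coweight given by $\{\mu\}$. It is \emph{regular} if $\la\alpha,\mu\ra\ge1$ for all $\alpha\in\Delta$. The set $\Adm(\mu)$ consists of the elements below some $t^{x\mu}$, $x\in W$, in the Bruhat order.

A class $[b]$ has a Kottwitz point $\kappa(b)$ and a dominant Newton point, whose image in $V$ we call $\nu(b)$. We have $[b]\le[b']$ if $\kappa(b)=\kappa(b')$ and $\nu(b)\le\nu(b')$. The set $B(\bG,\mu)$ consists of the classes with $\kappa(b)=\kappa(t^\mu)$ and $\nu(b)\le\mu^\diamond$.

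Put $\df(b)=\rank_F\bG^*-\rank_F\mathbf J_b$, where $\bG^*$ is the quasi-split inner form of $\bG$ and $\mathbf J_b$ is the $\s$-centralizer of $b$. For quasi-split groups this is the usual defect. It equals $\dim V^{\s_0}-\dim V^{\overline{w\tau}\s_0}$ for a $\s$-straight representative $w$ of $[b]$, cf.\ \cite[\S1.9]{Ko06}.

\subsection{Quantum Bruhat graphs and loops}
For $y\in W$ and $\beta\in\Phi^+$, the \emph{step} $y\to ys_\beta$ has label $\beta$ and weight $\one_{y\beta<0}\,\beta^\vee$. A \emph{path} $p$ is a sequence of consecutive steps. We write $e(p)$ for their number and $\wt(p)$ for their total weight. These are the paths of the double Bruhat graph \cite{NW17,Sch23}.

The \emph{quantum Bruhat graph} has as its edges the steps with
\[
\ell(ys_\beta)=\ell(y)+1-\one_{y\beta<0}\la2\rho,\beta^\vee\ra .
\]
In particular every step with a simple label is an edge. All shortest paths from $x$ to $u$ in this graph have the same length $d(x,u)$ and the same weight $\wt(x,u)$ \cite{BFP99,Pos05}. Summing over the edges gives
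\begin{equation}\label{eq:d}
d(x,u)=\ell(u)-\ell(x)+\la2\rho,\wt(x,u)\ra .
\end{equation}

Given a reduced word $w_0=s_{i_1}\cdots s_{i_r}$, put $v_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=v_{k-1}\alpha_{i_k}$. The order $\beta_1,\dots,\beta_r$ on $\Phi^+$ is a \emph{reflection order}. A path is \emph{increasing} for it if its labels strictly increase.

\begin{lemma}\label{paths}
Let $x,u\in W$.
\begin{enumerate}
\item For every reflection order, some shortest path from $x$ to $u$ in the quantum Bruhat graph is increasing.
\item An increasing path from $u$ to $x$ has at most $\ell(u^{-1}x)$ steps. For a suitable reflection order this number is attained.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \cite[Theorem 6.4]{BFP99}. Part (2) is in \cite{Sch23}, and the argument is short. If the labels are the $\beta_k$ with $k\in K$, then $u^{-1}xw_0$ is the product of the $s_{i_k}$ with $k\notin K$. Hence $r-|K|\ge r-\ell(u^{-1}x)$. If $v_l=x^{-1}u$, then $s_{\beta_1}\cdots s_{\beta_l}=u^{-1}x$.
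\end{proof}

\begin{definition}\label{def:loop}
A \emph{loop} is a triple $\fp=(x,u,p)$, where $x\in\JW$, $u\in W$, and $p$ is a path from $u$ to $x^\s$ that is increasing for some reflection order. Its \emph{degree} and \emph{gain} are
\[
\delta(\fp)=\wt(x,u)+\wt(p)-(x^\s)^{-1}\tau(0),\qquad \varepsilon(\fp)=\tfrac12\big(e(p)-d(x,u)\big).
\]
For $\xi\in V$ put $E_J(\xi)=\max\{\varepsilon(\fp):\delta(\fp)^\diamond\le\xi\}$, with $\max\emptyset=-\infty$. We call $\fp$ \emph{extremal} if no loop $\fp'$ has $\varepsilon(\fp')\ge\varepsilon(\fp)$ and $\delta(\fp')^\diamond<\delta(\fp)^\diamond$.
\end{definition}

There are finitely many loops. So a finite value $E_J(\xi)$ is always attained by an extremal loop.

\subsection{The semi-infinite order}
We call elements $A\in\tW$ alcoves, and write $\lfloor\beta(A)\rfloor$ for the integer part of $\beta$ on $A\mathfrak a$. Put $\linf(A)=\sum_{\beta>0}\lfloor\beta(A)\rfloor$, so that
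\[
\linf(t^\lambda u^{-1})=\la2\rho,\lambda\ra-\ell(u).
\]
Write $A'\preceq A$ if $t^\eta A'\le t^\eta A$ for all $\eta$ deep enough in the dominant chamber. This order is invariant under translations.

\begin{lemma}\label{order}
\begin{enumerate}
\item \textup{\cite[\S3]{HY21}, \cite[\S4]{Sch24}} For $\lambda'-\lambda\in\mathbb Z\Phi^\vee$, we have $t^\lambda u^{-1}\preceq t^{\lambda'}x^{-1}$ if and only if $\lambda+\wt(x,u)\le\lambda'$.
\item \textup{\cite[Proposition 4.12]{Sch24}, cf.\ \cite{HH17}} If $w\in\Adm(\mu)$, then $Aw\preceq t^\mu A$ for all $A\in\tW$. Conversely, let $x\in W$ be such that $x^{-1}w$ is minimal in $Ww$. If $x^{-1}w\preceq t^\mu x^{-1}$, then $w\in\Adm(\mu)$.
\end{enumerate}
\end{lemma}

Let $\beta>0$. The mirror images of $t^\lambda y^{-1}$ in the walls $\beta=h$ lying below it are
\begin{equation}\label{eq:mirror}
t^{\lambda-m\beta^\vee}(ys_\beta)^{-1},\qquad m\ge\one_{y\beta<0},
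\end{equation}
and the nearest wall gives the smallest $m$. These alcoves are $\prec t^\lambda y^{-1}$. So by Lemma \ref{order}(1), \emph{every} path from $x$ to $u$ has weight $\ge\wt(x,u)$.

Each coset $A\tW_J$ has a highest element $A^J$. We have $A=A^J$ exactly when $A=t^\lambda x^{-1}$ with $x\in\JW$. By the lifting property of the Bruhat order, $\{A':A'\preceq A^J\}$ is stable under right multiplication by $\tW_J$.

\section{Recollections from previous works}

\subsection{Passage to an unramified group}
The set $\CC=\tW_J\Adm(\mu)\tW_J$ is closed in the Bruhat order. The union of the Iwahori level varieties $X_w(b)$, $w\in\CC$, is the preimage of $X(\mu,b)_J$ in the affine flag variety. Its dimension is therefore $\dim X(\mu,b)_J+\ell(w_J)$.

If $\kappa(w)=\kappa(b)$, then Deligne--Lusztig reduction computes $\dim X_w(b)$ from three data alone: the affine Coxeter system, the transformation $w\s$ of $V$, and $\nu(b)$. This holds in either characteristic; see \cite[Theorem 6.1]{He14} and \cite[\S2]{He16b}.

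So let $G$ be the unramified adjoint group over $\mathbb F_q((\varpi))$ with data $(\Phi,\Delta,\s_0)$, and write $\s_0$ also for its Frobenius. Put $L=\overline{\mathbb F}_q((\varpi))$. Let $I\subset\mathcal P_J\subset G(L)$ be the Iwahori and parahoric subgroups, and put $\Fl=G(L)/I$. For $b\in G(L)$ set
\[
Y(b)=\{gI\in\Fl: g^{-1}b\s_0(g)\in I\CC\tau I\},
\]
\[
\ex(b)=\dim Y(b)-\ell(w_J)-\la\rho,\mu-\nu(b)\ra+\tfrac12\df(b).
\]
Send a class in $B(\bG,\mu)$, with straight representative $w\in\Adm(\mu)$, to the class of $w\tau$ in $B(G)$. This preserves the order, $\nu$, $\df$ and $\ex$. \emph{From now on we work with $G$, and $\mu$ is any dominant element of $X$.} Note that $Y(b)$ is a union of fibers of $\Fl\to G(L)/\mathcal P_J$.

For an alcove $A$ put $\Fr(A)=\s_0(A)\tau^{-1}$. The map $\Fr$ preserves $\linf$ and commutes with $A\mapsto A^J$. For $x\in W$ we have
\begin{equation}\label{eq:F}
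\Fr(t^\lambda x^{-1})=t^{\s_0\lambda-(x^\s)^{-1}\tau(0)}\,(x^\s)^{-1}.
\end{equation}

\subsection{Semi-infinite orbits}
Let $U_{\beta,h}\subset G(L)$ be the affine root subgroup fixing the half-apartment $\beta\ge h$, and put $U_\beta=\bigcup_hU_{\beta,h}$. Let $U^\pm$ be generated by the $U_\beta$ with $\pm\beta>0$. Put
\[
S_A^\pm=U^\pm AI/I,\qquad \CZ(A)=\bigcup_{A'\preceq A}S^-_{A'}.
\]
For a simple affine reflection $s$, the set $S^-_A\cdot IsI$ lies in $S^-_{As}\cup S^-_A$, and it equals $S^-_{As}$ if $As\succ A$. This has three consequences. First, $\CZ(A^J)$ is a union of fibers of $\Fl\to G(L)/\mathcal P_J$. Second,
\begin{equation}\label{eq:unfolded}
x^{-1}IwI/I\subset S^-_{x^{-1}w}\quad\text{if $x\in W$ and $x^{-1}w$ is minimal in $Ww$}.
\end{equation}
Third, $AIwI/I\subset\bigcup_{w'\le w}S^-_{Aw'}$. Combined with Lemma \ref{order}(2), this gives
\begin{equation}\label{eq:cone}
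A\,I\CC I/I\subset\CZ(t^\mu A^J)\quad\text{for all }A\in\tW .
\end{equation}
Also, $S^+_{A^J}$ maps isomorphically onto its image in $G(L)/\mathcal P_J$. The orbit $S^+_A$ maps onto the same image, with fibers of dimension at most $\ell(w_J)$.

Fix a reduced word for $w_0$ and put $U^{(k)}=v_kU^-v_k^{-1}$. For $g\in\Fl$ define alcoves $B_0,\dots,B_r$ by $g\in U^{(k)}B_kI/I$. Thus $g\in S^-_{B_0}\cap S^+_{B_r}$. We call $k$ a \emph{fold} of $g$ if $B_k\ne B_{k-1}$. The next result is due to Schremmer \cite{Sch23}; we include a proof in our conventions.

\begin{proposition}\label{cells}
A sequence $(B_k)$ occurs if and only if each $B_k$ is either $B_{k-1}$ or its mirror image in a wall $\beta_k=h$ lying below $B_{k-1}$. The points with a given sequence form a variety of dimension $\frac12(\linf(B_0)-\linf(B_r)+e)$, where $e$ is the number of folds.
\end{proposition}
\begin{proof}
We count $\mathbb F_q$-points for the split form of $G$. Give $U_{\beta,h}$ the volume $q^h$. Write $g=n_1\cdots n_rB_rI$ with $n_k\in U_{\beta_k}$. Since $n_1\cdots n_k\in U^{(k)}$, the alcove $B_k$ depends only on $n_{k+1},\dots,n_r$.

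Fix these. The group $U^{(k)}\cap U^{(k-1)}$ is normalized by $U_{\pm\beta_k}$. Hence $B_{k-1}$ is determined by the $U_{-\beta_k}$-orbit of $n_kn'B_kI$, for a fixed $n'\in U_{\beta_k}$. A rank one computation gives two cases.
\begin{itemize}
\item If $n_kn'\in U_{\beta_k,h_k}$ with $h_k=\lfloor\beta_k(B_k)\rfloor$, then $B_{k-1}=B_k$.
\item If $n_kn'\in U_{\beta_k,h_k}\setminus U_{\beta_k,h_k-1}$ with $h_k>\lfloor\beta_k(B_k)\rfloor$, then $B_{k-1}$ is the mirror image of $B_k$ in $\beta_k=h_k$.
\end{itemize}
The stabilizer of $B_rI$ in $U^+$ has volume $q^{\linf(B_r)}$. So the locus has $(1-q^{-1})^eq^{\sum h_k-\linf(B_r)}$ points, for all $q$. Its dimension is therefore $\sum h_k-\linf(B_r)$.

Now put $\ell_k(B)=\sum_{j>k}\lfloor\beta_j(B)\rfloor-\sum_{j\le k}\lfloor\beta_j(B)\rfloor$. Up to a constant, the terms with $j\ne k$ add up to the sum of $\lfloor\gamma(B)\rfloor$ over $\gamma\in v_{k-1}(\Phi^+\setminus\{\alpha_{i_k}\})$. This set of roots is stable under $s_{\beta_k}$, so the sum is invariant under reflections in the walls $\beta_k=h$. Hence
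\[
\ell_{k-1}(B_{k-1})-\ell_k(B_k)=\lfloor\beta_k(B_{k-1})\rfloor+\lfloor\beta_k(B_k)\rfloor=2h_k-\one_{k\text{ is a fold}}.
\]
Summing over $k$ gives $\linf(B_0)+\linf(B_r)=2\sum h_k-e$, and the formula follows.
\end{proof}

By \eqref{eq:mirror}, the strata of $S^-_{t^\lambda u^{-1}}\cap S^+_{t^{\lambda'}y^{-1}}$ correspond to the following data: an increasing path $p$ from $u$ to $y$, and integers $m_\beta\ge0$ attached to its labels, with $\lambda-\lambda'=\wt(p)+\sum m_\beta\beta^\vee$. We call a fold \emph{tight} if its $m_\beta$ is zero, that is, if it uses the nearest wall. The dimension of the intersection does not depend on the word, so one reflection order is enough to compute $E_J$.

\begin{corollary}\label{model}
For $x\in\JW$ and $\xi\in X$ we have
\[
\dim\big(\CZ(t^\xi x^{-1})\cap S^+_{\Fr(x^{-1})}\big)\le\la\rho,\xi\ra+E_J(\xi^\diamond).
\]
\end{corollary}
\begin{proof}
A stratum has $B_0=t^\lambda u^{-1}$ with $\lambda+\wt(x,u)\le\xi$. By \eqref{eq:F}, its path $p$ runs from $u$ to $x^\s$ and satisfies $\wt(p)\le\lambda+(x^\s)^{-1}\tau(0)$. So $\fp=(x,u,p)$ is a loop with $\delta(\fp)\le\xi$. The stratum has dimension $\frac12(\la2\rho,\lambda\ra-\ell(u)+\ell(x)+e(p))$. By \eqref{eq:d} this is at most $\la\rho,\xi\ra+\varepsilon(\fp)$.
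\end{proof}

\subsection{Levi subgroups and virtual dimension}
Let $M$ be a $\s_0$-stable standard Levi subgroup, and let $N\subset U^+$ be generated by the $U_\beta$ with $\beta\in\Phi^+\setminus\Phi_M$. Let $b\in M(L)$ be basic in $M$, with Newton point $\nu$ in $M$. Thus $\nu(b)$ is the dominant conjugate of $\nu$.

\begin{lemma}\label{levi}
For $y\in W$ and $m\in M(L)$ put $\tilde m=m^{-1}b\s_0(m)$. Then
\[
\dim\big(Y(b)\cap NmyI/I\big)=\dim\big(yI\CC I/I\cap N\tilde m\Fr(y)I/I\big)+\la\rho,\nu-\nu(b)\ra .
\]
\end{lemma}
\begin{proof}
Put $\phi(n)=\tilde m\s_0(n)\tilde m^{-1}$ and $f(n)=n^{-1}\phi(n)$. For admissible $\Sigma\subset N$ we have
\[
\dim f^{-1}(\Sigma)=\dim\Sigma-\la\rho,\nu+\nu(b)\ra .
\]
This is \cite[\S5.3]{GHKR06}, and \cite[\S2]{Ham15} for unramified groups. The sign of $\nu$ differs from theirs because dominant translations enlarge the bounded subgroups of our $N$.

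Take $\Sigma=\{n\in N:n\tilde m\Fr(y)\in yI\CC I\}$ and $N_0=N\cap yIy^{-1}$. The two sets in the lemma are $f^{-1}(\Sigma)/N_0$ and $\Sigma/\phi(N_0)$. Finally, $\dim\phi(N_0)=\dim N_0+\la2\rho,\nu\ra$.
\end{proof}

Write an element of $\tW_M$ as $w_M=x_Mt^\lambda u_M^{-1}$, with $x_M,u_M\in W_M$ and $t^\lambda u_M^{-1}$ minimal in its $W_M$-coset. He's bound by the virtual dimension, \cite[Corollary 10.4]{He14} and \cite[Theorem 2.30]{He16b}, reads
\begin{equation}\label{eq:virtual}
\dim X^M_{w_M}(b)\le\tfrac12\big(\ell(x_M)+\la2\rho_M,\lambda\ra-\ell(u_M)+\ell(u_M^{-1}\s_0(x_M))-\df_M(b)\big).
\end{equation}

\section{Monotonicity in $b$}

We use the following known facts. Subsets of $G(L)$ that are bounded and stable under a congruence subgroup are treated as varieties modulo that subgroup, with dimensions normalized by $\dim I=0$.
\begin{enumerate}[(N1)]
\item The set $[b]\cap IwI$ is locally closed of dimension $\dim X_w(b)+\la2\rho,\nu(b)\ra$ \cite[Theorem 2.23]{He16b}.
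\item On an irreducible variety in $G(L)$ the generic class is the largest one. The locus where the class is smaller is empty or closed of pure codimension one (purity; see \cite[\S3]{MV20} and the references there).
\item Maximal chains from $[b]$ to $[b']$ have length $\la\rho,\nu(b')-\nu(b)\ra+\frac12(\df(b)-\df(b'))$; see \cite{Ch00} and \cite[\S3]{MV20}.
\item Every $w\in\tW$ can be brought to minimal length in its $\s_0$-conjugacy class by steps $w\mapsto sw\s_0(s)$ that do not increase length \cite{HN14}. If $w$ has minimal length, then $IwI$ lies in one class $[b']$ \cite[Theorem 3.5]{He14}, and its closure meets every $[b]\le[b']$ \cite[Theorems 2.1 and 3.1]{He16a}.
\end{enumerate}

\begin{lemma}\label{closure}
Let $Z$ be an irreducible component of $[b']\cap IwI$. Then the closure $\overline Z$ in $G(L)$ meets every class $[b]\le[b']$.
\end{lemma}
\begin{proof}
We induct on $\ell(w)$, and then on the number of steps needed in (N4). If no step is needed, (N4) gives the claim. Otherwise let $w'=sw\s_0(s)\ne w$ be the first step. Then $sw<w$ or $w\s_0(s)<w$. We treat the first case, the second being symmetric.

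Put $w_1=sw$ and $P_s=I\cup IsI$. On $P_s\times\overline{Iw_1I}$ consider the maps $\pi(h,g)=hg$ and $\pi'(h,g)=g\s_0(h)$. Their values at any point are $\s_0$-conjugate. Up to a Frobenius twist, each map is the quotient by a free action of $I$ followed by a proper map.

On $\Pi=IsI\times Iw_1I$, the map $\pi$ is an $I$-torsor over $IwI$. So $\tilde Z=\pi^{-1}(Z)\cap\Pi$ is an irreducible component of the locus in $\Pi$ where the class is $[b']$. As $I$ is connected, $\tilde Z$ is stable under both actions.

The map $\pi'$ sends $\Pi$ into $Iw'I\cup Iw_1I$. It is flat over each double coset in its image, by homogeneity. Hence it sends the generic point of $\tilde Z$ to the generic point of a component $Z'$ of $[b']\cap Iw'I$ or of $[b']\cap Iw_1I$. The image under $\pi'$ of the closure of $\tilde Z$ is closed, so it contains $\overline{Z'}$. By induction, the closure of $\tilde Z$ has a point of class $[b]$. Its image under $\pi$ lies in $\overline Z$.
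\end{proof}

\begin{proposition}\label{monotone}
If $[b]\le[b']$ and $Y(b')\ne\emptyset$, then $\ex(b)\ge\ex(b')$.
\end{proposition}
\begin{proof}
By (N1) there are $w\in\CC\tau$ and a component $Z$ of $[b']\cap IwI$ of dimension $\dim Y(b')+\la2\rho,\nu(b')\ra$. Since $\CC\tau$ is Bruhat closed, $Z_0=\overline Z$ lies in $I\CC\tau I$. By Lemma \ref{closure} we may pick $g\in Z_0\cap[b]$.

As long as the generic class of $Z_k$ is not $[b]$, (N2) gives an irreducible divisor $Z_{k+1}\subset Z_k$ through $g$ with smaller generic class. That class is still $\ge[b]$. So the process ends, and the number of steps is at most the length in (N3). By (N1),
\begin{align*}
\dim Y(b)+\la2\rho,\nu(b)\ra\ge{}&\dim Y(b')+\la2\rho,\nu(b')\ra\\
&-\la\rho,\nu(b')-\nu(b)\ra-\tfrac12\big(\df(b)-\df(b')\big).
\end{align*}
This is the assertion.
\end{proof}

\section{Bounding the dimension by loops}

\subsection{The upper bound}

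\begin{proposition}\label{upper}
Let $b\in M(L)$ be basic in $M$, with $G$-dominant Newton point $\nu$. Suppose that $\df_M(b)=\df(b)$ and $Y(b)\ne\emptyset$. Then $\ex(b)\le E_J(\xi)$ for some $\xi\in\mu^\diamond-\nu+\mathbb R\Phi_M^\vee$.
\end{proposition}
\begin{proof}
The variety $\Fl$ is the disjoint union of the orbits $NM(L)yI/I$, where $y\in W$ is minimal in $W_My$. For such $y$, both $yI$ and $\Fr(y)I$ have stabilizer $I_M=I\cap M(L)$ in $M(L)$. Project each orbit to $M(L)/I_M$ and apply Lemma \ref{levi} to the fibers. We get $y$ and $w_M\in\tW_M$ with
\[
\dim Y(b)\le\dim X^M_{w_M}(b)+\dim\mathcal F,\qquad \mathcal F=yI\CC I/I\cap Nw_M\Fr(y)I/I .
\]
Write $w_M=x_Mt^\lambda u_M^{-1}$ as in \eqref{eq:virtual}. Since $X^M_{w_M}(b)\neq\emptyset$, we have $\lambda^\diamond\in\nu+\mathbb R\Phi_M^\vee$.

By Lemma \ref{paths}(2) there is an increasing path in $W_M$ from $u_M$ to $\s_0(x_M)$ with $\ell(u_M^{-1}\s_0(x_M))$ steps. Let $\omega$ be its weight. Let $Z_M\subset M(L)/I_M$ be the corresponding stratum of $S^{M,-}_{t^\lambda u_M^{-1}}\cap S^{M,+}_{t^{\lambda-\omega}\s_0(x_M)^{-1}}$. Proposition \ref{cells} for $M$, together with \eqref{eq:virtual}, gives

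\smallskip
(a) $\dim X^M_{w_M}(b)\le\dim Z_M+\la\rho_M,\lambda\ra-\la\rho,\omega\ra-\frac12\df(b)$.
\smallskip

Put $A=x_M^{-1}y$ and $\CZ=\CZ(t^\mu A^J)$. We claim that

\smallskip
(b) $\dim Z_M+\dim\mathcal F\le\dim\big(\CZ\cap S^+_{t^{\lambda-\omega}\Fr(A)}\big)$.
\smallskip

Consider the projection $NM(L)\Fr(y)I/I\to M(L)/I_M$. The set $x_M^{-1}\mathcal F$ lies in the fiber over $t^\lambda u_M^{-1}$, and it lies in $\CZ$ by \eqref{eq:cone}. Every point of $Z_M$ has the form $nt^\lambda u_M^{-1}I_M$ with $n\in U^-\cap M(L)$. The fiber over that point contains $nx_M^{-1}\mathcal F$, which still lies in $\CZ$ because $\CZ$ is $U^-$-stable. Moreover, all fibers over $Z_M$ lie in the $U^+$-orbit of $t^{\lambda-\omega}\s_0(x_M)^{-1}\Fr(y)=t^{\lambda-\omega}\Fr(A)$. This proves (b).

As $\CZ$ is a union of fibers over $G(L)/\mathcal P_J$, replacing $\Fr(A)$ by $\Fr(A^J)$ lowers the right side of (b) by at most $\ell(w_J)$. Write $A^J=t^\eta x^{-1}$ with $x\in\JW$. After a translation, Corollary \ref{model} applies with the coweight $\mu-\lambda+\omega+\eta-\s_0\eta$. With $\xi=(\mu-\lambda+\omega)^\diamond$ we obtain

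\smallskip
(c) $\dim Z_M+\dim\mathcal F\le\ell(w_J)+\la\rho,\mu-\lambda+\omega\ra+E_J(\xi)$.
\smallskip

Now combine (a) and (c), and use $\la\rho-\rho_M,\lambda\ra=\la\rho,\nu\ra$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{reflect}
Let $x,u\in W$, $\alpha\in\Delta$ and $s=s_\alpha$. Then both $\wt(xs,us)$ and $\wt(xs,u)+\one_{u\alpha<0}\,\alpha^\vee$ lie in $s\wt(x,u)+\alpha^\vee-\mathbb Z_{\ge0}\,\alpha^\vee$.
\end{lemma}
\begin{proof}
Choose a reflection order in which $\alpha$ comes last, and an increasing shortest path from $x$ to $u$ as in Lemma \ref{paths}(1). Only its last step can have label $\alpha$.

If a path has no label $\alpha$, multiplying its vertices on the right by $s$ gives another path. Each label $\beta$ becomes $s\beta>0$ and $(ys)(s\beta)=y\beta$, so the weight is transformed by $s$.

If our path does not end with the label $\alpha$, we transform it in this way and append the step $us\to u$. If it does, we delete the last step and transform the rest. In both cases we get a path from $xs$ to $u$ of weight $s\wt(x,u)+\one_{u\alpha>0}\,\alpha^\vee$. Hence
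\[
\wt(xs,us)\le\wt(xs,u)+\one_{u\alpha<0}\,\alpha^\vee\le s\wt(x,u)+\alpha^\vee .
\]
All three terms are congruent to $\wt(x,u)$ modulo $\mathbb Z\alpha^\vee$. Indeed, $y$ and $ys$ are joined in both directions by steps of weight $0$ or $\alpha^\vee$.
\end{proof}

\begin{lemma}\label{fit}
Let $\mu$ be regular, let $x,u\in W$, and let $g\in S^-_B$ with $B=t^{\mu-\wt(x,u)}u^{-1}$. Suppose that for every reduced word of $w_0$ all folds of $g$ are tight. Then $g\in x^{-1}I\Adm(\mu)I/I$.
\end{lemma}
\begin{proof}
Let $g\in x^{-1}IwI/I$. Choose $v\in W$ with $(xv)^{-1}w$ minimal in $Ww$, and choose a reduced word of $w_0$ with $v_l=v$ for some $l$. By \eqref{eq:unfolded} we have $v^{-1}B_l=(xv)^{-1}w$.

Write $v_k^{-1}B_k=t^{\lambda_k}u_k^{-1}$ and put $\mu_k=\lambda_k+\wt(xv_k,u_k)$. Then $\mu_0=\mu$. By Lemma \ref{order} it suffices to show that $\mu_l\le\mu$.

Let $\alpha=\alpha_{i_k}$ and $s=s_\alpha$. By \eqref{eq:mirror},
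\[
(\lambda_k,u_k)=\begin{cases}(s\lambda_{k-1},\ u_{k-1}s)&\text{if $k$ is not a fold},\\
(s\lambda_{k-1}+\one_{u_{k-1}\alpha<0}\,\alpha^\vee,\ u_{k-1})&\text{if $k$ is a tight fold}.\end{cases}
\]
In both cases Lemma \ref{reflect} gives $\mu_k=s\mu_{k-1}+\alpha^\vee-c_k\alpha^\vee$ with $c_k\ge0$. Equivalently, $\mu_k-\rho^\vee=s(\mu_{k-1}-\rho^\vee)-c_k\alpha^\vee$. Therefore
\[
\mu_l-\rho^\vee=v^{-1}(\mu-\rho^\vee)-\sum_{k\le l}c_k\,s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}^\vee .
\]
The coroots in the sum are positive because the word is reduced. Also $\mu-\rho^\vee$ is dominant because $\mu$ is regular. So the right side is $\le\mu-\rho^\vee$.
\end{proof}

\begin{proposition}\label{lower}
Let $\mu$ be regular and let $\fp=(x,u,p)$ be an extremal loop. Put $\lambda=\mu-\delta(\fp)$. Then $\lambda^\diamond$ is dominant and $\ex(t^\lambda)\ge\varepsilon(\fp)$.
\end{proposition}
\begin{proof}
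Put $B=t^{\mu-\wt(x,u)}u^{-1}$ and $B'=t^\lambda\Fr(x^{-1})$. By \eqref{eq:F} we have $B'=t^{\mu-\wt(x,u)-\wt(p)}(x^\s)^{-1}$. So $p$, with all folds tight, defines a stratum $Z$ of $S^-_B\cap S^+_{B'}$. By Proposition \ref{cells} and \eqref{eq:d},
\[
\dim Z=\la\rho,\delta(\fp)\ra+\varepsilon(\fp).
\]
We claim that

\smallskip
(a) a subset of $Z$ of full dimension lies in $x^{-1}I\Adm(\mu)I/I$.
\smallskip

Take any reduced word, and any stratum of $S^-_B\cap S^+_{B'}$ for that word with a fold that is not tight. Its path $p'$ has $\wt(p')<\wt(p)$. As $\fp$ is extremal, the loop $(x,u,p')$ has smaller gain, so $e(p')<e(p)$. Hence this stratum has smaller dimension than $Z$. There are finitely many such strata, and Lemma \ref{fit} applies to every point of $Z$ outside them. This proves (a).

Put $b=t^\lambda$. Lemma \ref{levi}, for the maximal torus with $m=1$ and $y=x^{-1}$, now gives
\[
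\dim\big(Y(b)\cap S^+_{x^{-1}}\big)\ge\dim Z+\la\rho,\lambda^\diamond-\nu(b)\ra=\la\rho,\mu-\nu(b)\ra+\varepsilon(\fp).
\]
Since $x\in\JW$, the orbit $S^+_{x^{-1}}$ injects into $G(L)/\mathcal P_J$. So $\dim Y(b)$ exceeds the left side by at least $\ell(w_J)$. As $\df(b)=0$, we get $\ex(b)\ge\varepsilon(\fp)$.

Finally, $b$ is $\s_0$-conjugate under $W^{\s_0}$ to a translation $t^{\lambda'}$ with $\lambda'^\diamond=\nu(b)$. Proposition \ref{upper} for the maximal torus gives $\varepsilon(\fp)\le E_J(\mu^\diamond-\nu(b))$. So some loop $\fp'$ has $\varepsilon(\fp')\ge\varepsilon(\fp)$ and
\[
\delta(\fp')^\diamond\le\mu^\diamond-\nu(b)\le\mu^\diamond-\lambda^\diamond=\delta(\fp)^\diamond .
\]
Extremality forces equality throughout. Hence $\lambda^\diamond=\nu(b)$ is dominant.
\end{proof}

Loops do not depend on $\mu$, so we may take $\mu=\rho^\vee$ in the proposition.

\begin{corollary}\label{small}
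If $\fp$ is extremal, then $\rho^\vee-\delta(\fp)^\diamond$ is dominant. In particular $\delta(\fp)^\diamond\le\rho^\vee$.
\end{corollary}

\section{The maximum of $E_J$}

For split groups, the second formula below is the main combinatorial result of \cite{Sad24}. Steps (a) and (b) of the proof follow that paper, and step (c) replaces its tables.

\begin{proposition}\label{max}
We have $\max E_J=\frac12\big(\ell(w_0)-\min_{x\in\JW}d(x,x^\s w_0)\big)$. If $\tau=1$, then
\[
\min_{x\in\JW}d(x,x^\s w_0)=\ell(w_J)+\ell^\s_R(w_0)-\ell^\s_R(\overline w_J).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{paths}(2), $2\max E_J$ is the maximum of $\ell(u^{-1}x^\s)-d(x,u)$ over $x\in\JW$ and $u\in W$. Steps with simple labels are edges, so
\[
d(x,x^\s w_0)\le d(x,u)+\ell(w_0)-\ell(u^{-1}x^\s).
\]
Thus the maximum is attained with $u=x^\s w_0$, which proves the first formula.

Let $\tau=1$, and put $\iota=-\overline w_J\s_0$ and $\varsigma=-w_0\s_0$. Then $\iota$ permutes the linearly independent roots $\overline\alpha_s$, $s\in J$, and $\varsigma$ permutes $\Delta$. We have $\dim V^\iota=\ell^\s_R(\overline w_J)$ and $\dim V^\varsigma=\ell^\s_R(w_0)$. For $x\in\JW$ put $z=x^{-1}\iota x\varsigma^{-1}\in W$. We first show that

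\smallskip
(a) $d(x,x^\s w_0)=\ell(w_J)+d(x,xz)$.
\smallskip

For $u\in W$, the alcove $A_u=t^{-\wt(x,u)}u^{-1}$ is the highest translate of $u^{-1}$ that is $\preceq x^{-1}$. By \eqref{eq:d}, $d(x,u)=\linf(x^{-1})-\linf(A_u)$. The set of alcoves $\preceq x^{-1}$ is stable under right multiplication by $w_J$, so $A_uw_J=A_{\overline w_Ju}$.

Take $u=x^\s w_0$. Then $u^{-1}\overline\alpha_s<0$ for all $s\in J$, so $A_u$ is lowest in its $\tW_J$-coset. Hence $\linf(A_uw_J)=\linf(A_u)+\ell(w_J)$. Since $\overline w_Ju=xz$, we get (a).

Next, $z$ is a product of $d(x,xz)$ reflections, and $V^z\cap V^\varsigma\subset V^{z\varsigma}=x^{-1}V^\iota$. Hence

\smallskip
(b) $d(x,xz)\ge\dim V^\varsigma-\dim V^\iota$.
\smallskip

It remains to show that

\smallskip
(c) equality holds in (b) for some $x\in\JW$.
\smallskip

On a cycle of $k$ irreducible components of $\Phi$ permuted by $\s_0$, we can choose the components of $x$ successively so that $z$ is trivial on all but one of them. This reduces us to irreducible $\Phi$, with $\iota^k$ and $\varsigma^k$ in place of $\iota$ and $\varsigma$. Then $\iota^2=1$, unless $\varsigma$ is a triality of $D_4$.

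The open cone where all $\overline\alpha_s$, $s\in J$, are positive meets $V^\iota$. Choose $\zeta$ in the intersection such that every root vanishing at $\zeta$ vanishes on $V^\iota$. The elements $x$ with $x^{-1}\zeta$ dominant form a coset $xW_K$ with $K\subset\Delta$, and they all lie in $\JW$.

The element $z\varsigma$ fixes $x^{-1}\zeta$, and $\varsigma$ preserves dominance. So $\varsigma$ fixes $x^{-1}\zeta$, whence $\varsigma K=K$ and $z\in W_K$. By the choice of $\zeta$ we have $V^{z\varsigma}=V^\varsigma\cap K^\perp$. Thus $z\varsigma$ has no nonzero fixed vector in the span of $K^\vee$, and the right side of (b) is the number of $\varsigma$-orbits on $K$.

Suppose that $\iota^2=1$. Then $z\varsigma$ acts as $-1$ on the span of $K^\vee$. So $z=w_K$, and the number of $\varsigma$-orbits on $K$ is $\ell_R(w_K)$. Take $x$ longest in its coset. Let $\theta$ be the highest root of a component of $K$, and put $K'=K\cap\theta^\perp$. Then $w_K=s_\theta w_{K'}$ and $\ell(w_K)-\ell(w_{K'})=\la2\rho,\theta^\vee\ra-1$. So $x\to xs_\theta$ is an edge, and $xs_\theta$ is longest in $xs_\theta W_{K'}$. By induction, $d(x,xw_K)\le\ell_R(w_K)$.

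In the triality case, $K$ is empty, a single orbit, or $\Delta$.
\begin{itemize}
\item If $K$ is empty, then $z=1$.
\item If $K$ is a single orbit, then $z$ is a product of an odd number of the commuting reflections in $W_K$. Moving $x$ within its coset makes $z$ a simple reflection.
\item If $K=\Delta$, then $V^\iota=0$, which forces $J=\emptyset$ and $\iota=-\varsigma$. Label the outer nodes $1,3,4$ with $\varsigma\alpha_1=\alpha_3$, and take $x=w_0s_1$. Then $xz=s_3$, and $x\to xs_\theta=s_3s_4\to s_3$ consists of two edges. \qedhere
\end{itemize}
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
The second assertion is Proposition \ref{monotone}. For the first, put $\nu=\nu(b)$ and let $M$ be its centralizer. We may assume that $b\in M(L)$ is basic in $M$ with Newton point $\nu$, and then $\df_M(b)=\df(b)$. By Proposition \ref{upper} there is an extremal loop $\fp$ with
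\[
\varepsilon(\fp)\ge\ex(b),\qquad \delta(\fp)^\diamond\le\xi\quad\text{for some }\xi\in\mu^\diamond-\nu+\mathbb R\Phi_M^\vee .
\]
It suffices to show that $\eta=\mu_+^\diamond-\nu-\delta(\fp)^\diamond$ is $\ge0$.

Write $\eta=\eta_M+\sum_{\alpha\in\Delta\setminus\Delta_M}c_\alpha\alpha^\vee$ with $\eta_M\in\mathbb R\Phi_M^\vee$. We have $c_\alpha\ge0$, because $\delta(\fp)^\diamond\le\xi$ and $\mu\le\mu_+$. By Corollary \ref{small}, $\mu_+^\diamond-\delta(\fp)^\diamond$ is dominant, and $\nu$ is central in $M$. So for $\alpha\in\Delta_M$ we get $\la\alpha,\eta_M\ra\ge\la\alpha,\eta\ra\ge0$. Thus $\eta_M$ is $M$-dominant, and hence $\eta_M\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Since $\mu_+=\mu$, Theorem \ref{general} gives $\ex(b)\le E_J(\mu^\diamond-\nu(b))$. In particular this value is finite. Let $\fp$ be an extremal loop attaining it, and put $b'=t^{\mu-\delta(\fp)}$. By Proposition \ref{lower} we have $\ex(b')\ge\varepsilon(\fp)$ and
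\[
\nu(b')=\mu^\diamond-\delta(\fp)^\diamond\ge\nu(b).
\]
Both $Y(b)$ and $Y(b')$ are nonempty, so $\kappa(b)=\kappa(b')$ and $[b]\le[b']$. Proposition \ref{monotone} now gives $\ex(b)\ge\varepsilon(\fp)$.

(ii) By Corollary \ref{small}, $E_J(\xi)=\max E_J$ whenever $\xi\ge\rho^\vee$. Proposition \ref{max} then gives \eqref{eq:closed}. If $b$ is basic, then $\nu(b)=0$, and $\mu^\diamond-\rho^\vee$ is dominant, hence $\ge0$.
\end{proof}

\begin{remark}
Let $\bG$ be split and $J=\emptyset$. The path from $1$ to $w_0$ that uses every label has weight zero. It gives a loop with $x=w_0$ and $u=1$, of degree $\wt(w_0,1)$ and of maximal gain $\frac12(\ell(w_0)-\ell_R(w_0))$. So \eqref{eq:closed} holds for all regular $\mu$ with $\mu-\nu(b)\ge\wt(w_0,1)$. Together with Theorem \ref{main}(ii), this contains all three cases of \cite[Theorem 1.1]{Sad24}.

Here one may also allow singular $\mu$, provided that $\lambda=\mu-\wt(w_0,1)$ is dominant and $\lambda\ge\nu(b)$. Indeed, $w_0t^\lambda\in\Adm(\mu)$ by Lemma \ref{order}, so $X(\mu,t^\lambda)_\emptyset$ contains the finite flag variety. This gives $\ex(t^\lambda)\ge\ell(w_0)-\la\rho,\wt(w_0,1)\ra=\max E_\emptyset$, and Theorem \ref{general} does the rest.
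\end{remark}

\begin{remark}
The hypotheses of Theorem \ref{main} are needed. For a split group and $J=\emptyset$, suppose that the degree of an extremal loop is a multiple of one simple coroot. Then the degree is zero by Corollary \ref{small}. So every step of the loop raises the length, and the loop is trivial.

For $\mathrm{PGL}_3$ and $\xi\ge0$, it follows that $E_\emptyset(\xi)=1$ if $\xi\ge\rho^\vee$, and $E_\emptyset(\xi)=0$ otherwise. Thus, for regular $\mu$, formula \eqref{eq:closed} holds at Iwahori level if and only if $\mu-\nu(b)\ge\rho^\vee$.

For $\mathrm{GSp}_4$ with $\mu$ minuscule and $b$ basic, we have $\mu-\nu(b)=\frac12\alpha_1^\vee+\alpha_2^\vee$. So the right side of \eqref{eq:main} is $1$ at Iwahori level, whereas the dimension is $2$ \cite{GY12}. We leave open the exact value of $\ex(b)$ for singular $\mu$.
\end{remark}

\end{document}
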